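\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\alphas}{\ensuremath{\alpha_{\mathrm{s}}}}
\newcommand{\gev}{\ensuremath{\hbox{ GeV}}}
\newcommand{\MU}{\ensuremath{M_{\mathrm{U}}}}
\newcommand{\JU}{\ensuremath{J_{\mathrm{U}}}}
\newcommand{\MPl}{\ensuremath{M_{\mathrm{Pl}}}}
\newcommand{\GF}{\ensuremath{G_{\mathrm{F}}}}
\newcommand{\msbar}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\textit{et al.}}
\numberwithin{equation}{section}

\title{Beyond Two Twenty-Sevenths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With the gauge couplings fixed at a unification scale and the Fermi constant
fixed, the rule $M_N\propto m_t^{2/27}$ is incomplete even at leading order.
I derive the full leading-order law,
$M_N\propto m_t^{2/27}(1-m_t^2/m_*^2)^{-2/81}$, and the next-to-leading
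correction to its slope. For unification at $10^{16}\gev$, the nucleon mass is
$1.6$ times as sensitive to the top-quark mass as QCD decoupling alone implies.
\end{abstract}

\section{Does the Nucleon Mass Scale as $m_t^{2/27}$?}
\label{sec:intro}

A heavier top quark drops out of the evolution of \alphas\ at a higher energy.
If \alphas\ is fixed at a unification scale \MU, confinement then sets in at a
higher energy too. Quigg~\cite{quigg} drew from one-loop evolution the
conclusion that
\begin{equation}
M_N\propto m_t^{2/27},
\label{eq:old}
\end{equation}
and encouraged his readers to go past leading logarithms. The same exponent
governs the Higgs--nucleon coupling~\cite{svz}, and it is standard in studies
of varying constants~\cite{varying,dent}.

The threshold effect behind (\ref{eq:old}) is now known very precisely.
Athenodorou \etal~\cite{alpha} treat it in pure QCD with five-loop running and
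four-loop matching. Bednyakov~\cite{bednyakov} and Martin~\cite{martin} give
the two-loop electroweak matching. For the top quark, these refinements change
the exponent by about five percent.

A much larger effect arises above threshold. To change $m_t$ at fixed Fermi
constant is to change the Yukawa coupling $y_t$, which enters the evolution of
\alphas\ all the way up to \MU. It does so only at two loops, but the long
interval compensates for the extra loop. I shall show that, in the
standard model, the complete leading-order law is
\begin{equation}
M_N\propto m_t^{2/27}\left(1-\frac{m_t^2}{m_*^2}\right)^{\!-2/81},
\label{eq:new}
\end{equation}
where $m_*\approx229\gev$ for $\MU=10^{16}\gev$. The logarithmic slope at the
observed top mass is $0.125$, in place of $2/27=0.074$. I then calculate all
the next-to-leading corrections to the slope that arise between the weak scale
and \MU.

The ingredients have a history. The two-loop Yukawa term~\cite{twoloop} has
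long been included in tests of coupling-constant unification~\cite{polonsky},
and in supersymmetric theories it has been integrated in terms of
wave-function renormalizations~\cite{susy}. Dent~\cite{dent} observed that
thresholds and two-loop running are formally of the same order, but regarded
the latter as a model-independent infrared effect. Closest to the mechanism
used here, Di Noi, Gr\"ober, and Mandal~\cite{dinoi} calculated the two-loop
mixing of a Yukawa-like operator into the Higgs--gluon operator, and de Lima
\etal~\cite{delima} identified a two-loop back-reaction in their comparison of
varying Yukawa and gauge couplings. I claim neither the mechanism nor any new
loop coefficient. What is new, to my knowledge, is the resummed law
(\ref{eq:new}), the next-to-leading slope, and their consequences for the
nucleon. The derivations are within renormalization-group-improved
perturbation theory and assume the usual decoupling of heavy particles.

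\section{Couplings and Logarithms}
\label{sec:setup}

Suppose that the standard model holds up to \MU. Choose a fixed scale $Q$ near
the top mass and write $s=\ln(\mu^2/Q^2)$ and $S=\ln(\MU^2/Q^2)$. The \msbar\
couplings are
\begin{equation}
a_i=\frac{g_i^2}{16\pi^2},\qquad a_t=\frac{y_t^2}{16\pi^2},\qquad
a_\lambda=\frac{\lambda}{16\pi^2},
\end{equation}
with $g_1$ in SU(5) normalization and a quartic potential $\lambda|H|^4$. By
the top mass I mean
\begin{equation}
m_t=y_t(Q)\,v/\sqrt2,\qquad v=(\sqrt2\,\GF)^{-1/2}.
\end{equation}
As $m_t$ varies, I hold fixed \MU, the three $a_i(S)$, \GF, the Higgs-boson
mass, and the renormalization-group-invariant masses of the five lighter
quarks. Other choices are taken up in \S\ref{sec:other}. I neglect the smaller
Yukawa couplings in loops, electromagnetism below $Q$, and corrections
suppressed by powers of the weak scale.

The nucleon then feels $m_t$ only through the five-flavor scale parameter
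$\Lambda_5$:
\begin{equation}
\frac{d\ln M_N}{d\ln m_t}=K\kappa,\qquad
\kappa\equiv\frac{d\ln\Lambda_5}{d\ln m_t},\qquad
K\equiv\frac{\partial\ln M_N}{\partial\ln\Lambda_5}.
\label{eq:factor}
\end{equation}
The factor $K$ belongs to five-flavor QCD and contains all the nonperturbative
physics. It cancels when two calculations of the top-quark effect are
compared. In the approximations of Ref.~\cite{quigg}, namely massless $u,d,s$
quarks and one-loop thresholds,
\begin{equation}
M_N\propto\Lambda_3,\qquad
\Lambda_3^{27}\propto\Lambda_5^{23}m_b^2m_c^2,\qquad K=23/27,
\label{eq:low}
\end{equation}
and (\ref{eq:old}) says that $\kappa=2/23$.

We need the following evolution equations~\cite{twoloop,threeloop}, which are
collected in Appendix~B of Ref.~\cite{buttazzo}:
\begin{align}
\frac{d}{ds}\frac1{a_i}&=b_i+\sum_jb_{ij}a_j+c_ia_t+C_i+\cdots,
\label{eq:rgg}\\
\frac{d\ln a_t}{ds}&=\tfrac92a_t-\sum_j\gamma_ja_j+B+\cdots,
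\label{eq:rgt}\\
\frac{da_\lambda}{ds}&=a_\lambda\left(12a_\lambda+6a_t-\tfrac92a_2
-\tfrac9{10}a_1\right)-3a_t^2+\tfrac9{16}a_2^2+\tfrac9{40}a_1a_2
+\tfrac{27}{400}a_1^2+\cdots.
\label{eq:rgl}
\end{align}
The coefficients are
\begin{equation}
\begin{aligned}
b_i&=\left(-\tfrac{41}{10},\tfrac{19}6,7\right),\\
c_i&=\left(\tfrac{17}{10},\tfrac32,2\right),\\
\gamma_i&=\left(\tfrac{17}{20},\tfrac94,8\right),
\end{aligned}
\qquad
b_{ij}=-\begin{pmatrix}199/50&27/10&44/5\\ 9/10&35/6&12\\
11/10&9/2&-26\end{pmatrix}.
\end{equation}
The two-loop term in (\ref{eq:rgt}) is
\begin{align}
B={}&a_t\left(-12a_t-12a_\lambda+36a_3+\tfrac{225}{16}a_2
+\tfrac{393}{80}a_1\right)+6a_\lambda^2\nonumber\\
&-108a_3^2-\tfrac{23}4a_2^2+\tfrac{1187}{600}a_1^2+9a_2a_3
+\tfrac{19}{15}a_1a_3-\tfrac9{20}a_1a_2 .
\end{align}
Of the three-loop terms $C_i$, we require only
\begin{equation}
C_3=a_t\left(-15a_t+40a_3+\tfrac{93}8a_2+\tfrac{101}{40}a_1\right)
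+\hbox{pure gauge terms}.
\end{equation}

The appropriate counting treats every coupling as $O(\eps)$ and $S$ as
$O(1/\eps)$; in our world $7a_3(0)S\approx3.8$. Rescale the couplings and $s$
accordingly. At any finite loop order the equations for the rescaled couplings
are polynomial in those couplings and in $\eps$. At $\eps=0$ they are the
one-loop equations, which are solved in sequence: the $a_i$ from their values
at $S$, then $a_t$ and $a_\lambda$ from their values at $0$. The linearized
problem is triangular in the same way, and so is uniquely solvable. Provided
the one-loop solution has no pole in $[0,S]$, as I assume throughout, the
implicit-function theorem makes the solution analytic in $\eps$ and in the
boundary data. We may therefore differentiate the $\eps$-expansion with
respect to $m_t$ term by term.

The $O(1/\eps)$ part of $1/a_3(0)$ does not depend on $m_t$. The threshold
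logarithm responsible for (\ref{eq:old}) is $O(1)$. So is $\int_0^Sa_t\,ds$,
and a consistent calculation must keep both.

\section{The Top Quark and the Scale of Confinement}
\label{sec:lo}

At one loop, $a_i=a_i(0)/r_i$, where $r_i=1+b_ia_i(0)s$. These trajectories
are fixed by their values at \MU. Define
\begin{equation}
E(s)=\exp\Big(-\!\int_0^s\sum_j\gamma_ja_j\,ds'\Big)
=r_3^{-8/7}r_2^{-27/38}r_1^{17/82},\qquad F(s)=\int_0^sE\,ds'.
\label{eq:EF}
\end{equation}
The one-loop part of (\ref{eq:rgt}) reads $d(E/a_t)/ds=-\frac92E$, which gives
the familiar solution~\cite{fixedpoint}
\begin{equation}
a_t(s)=a_t(0)E(s)J(s),\qquad J(s)=\frac1{1-\frac92a_t(0)F(s)}.
\label{eq:J}
\end{equation}
Differentiating, we obtain two identities,
\begin{equation}
\frac{d\ln J}{ds}=\tfrac92a_t,\qquad
\frac{\partial\ln a_t(s)}{\partial\ln a_t(0)}=J(s).
\label{eq:ids}
\end{equation}
Because $a_t(0)=m_t^2/8\pi^2v^2$, the value of $J$ at the unification scale is
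\begin{equation}
\JU\equiv J(S)=\frac1{1-m_t^2/m_*^2},\qquad m_*=\frac{4\pi v}{3\sqrt{F(S)}}.
\label{eq:JU}
\end{equation}
Here $m_*$ is Hill's quasi-fixed-point mass, which does not depend on $m_t$.

Now integrate (\ref{eq:rgg}) for $i=3$ down from \MU. Through $O(1)$ the pure
gauge terms are independent of $m_t$, and by the first identity in
(\ref{eq:ids}) the Yukawa term is a total derivative:
\begin{equation}
\frac1{a_3(0)}=\hbox{const}-2\int_0^Sa_t\,ds+O(\eps)
=\hbox{const}-\tfrac49\ln\JU+O(\eps).
\label{eq:a3}
\end{equation}
Let $a_{\mathrm s}=\alphas^{(5)}(Q)/4\pi$ be the five-flavor coupling. One-loop
matching gives $1/a_{\mathrm s}=1/a_3(0)-\frac23\ln(m_t^2/Q^2)$. At this order
a shift in $1/a_{\mathrm s}$ is $-\frac{23}3$ times the shift in
$\ln\Lambda_5^2$. Hence $\Lambda_5^{23}\propto m_t^2\JU^{2/3}$, and
(\ref{eq:low}) yields
\begin{equation}
\boxed{\;M_N\propto(m_tm_bm_c)^{2/27}
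\left(1-\frac{m_t^2}{m_*^2}\right)^{\!-2/81}\;}
\label{eq:law}
\end{equation}
as announced. Since $d\ln\JU/d\ln m_t=2(\JU-1)$, the slopes are
\begin{equation}
\kappa=\frac2{69}(1+2\JU),\qquad
\frac{d\ln M_N}{d\ln m_t}=\frac2{81}(1+2\JU).
\label{eq:lo}
\end{equation}

We have $\JU>1$, so at this order $2/27$ is a strict lower bound on the slope.
It is approached when the quark is light compared with $m_*$, or when \MU\ is
brought down to the weak scale. The divergence at $m_t=m_*$ should not be
taken literally, because $y_t(\MU)$ ceases to be perturbative first. The Higgs
self-coupling does not appear in (\ref{eq:law}), so it may be readjusted to
keep the vacuum stable as $m_t$ grows.

\section{Does the Result Survive at Next Order?}
\label{sec:nlo}

Let $\delta$ denote the derivative with respect to $\ln m_t^2$, under the
conditions of \S\ref{sec:setup}. Write
$-\delta(1/a_{\mathrm s})=Y+T$, where $Y=-\delta[1/a_3(0)]$ comes from the
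running and $T$ from the matching. The two-loop five-flavor beta function then
gives
\begin{equation}
\kappa=\frac{Y+T}{\frac{23}3+\frac{116}3a_3(0)}+O(\eps^2).
\label{eq:kappa}
\end{equation}
We need $Y$ and $T$ through $O(\eps)$.

\subsection{From the Unification Scale to the Weak Scale}

Introduce the responses $u=\delta\ln a_t$, $w_i=-\delta(1/a_i)$, and
$\ell=\delta a_\lambda$, so that $\delta a_i=a_i^2w_i$. The boundary conditions
are $u(0)=1$ and $w_i(S)=0$, and we seek $Y=w_3(0)$. At leading order,
(\ref{eq:ids}) and (\ref{eq:rgg}) give
\begin{equation}
u=J,\qquad w_i=c_i\int_s^Sa_tJ\,ds'=\tfrac29c_i(\JU-J).
\label{eq:w}
\end{equation}
The variation of (\ref{eq:rgl}) at fixed Higgs-boson mass is, to the same
accuracy,
\begin{equation}
\frac{d\ell}{ds}=\left(24a_\lambda+6a_t-\tfrac92a_2-\tfrac9{10}a_1\right)\ell
+6a_t(a_\lambda-a_t)J,\qquad\ell(0)=0.
\label{eq:ell}
\end{equation}

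Next vary (\ref{eq:rgg}) and (\ref{eq:rgt}), keeping one more order:
\begin{equation}
\frac{dw_3}{ds}=-2a_tu-\rho+O(\eps^3),\qquad
\frac{du}{ds}=\tfrac92a_tu+\sigma+O(\eps^3),
\label{eq:lin}
\end{equation}
where
\begin{align}
\rho&=\sum_jb_{3j}a_j^2w_j
+Ja_t\left(-30a_t+40a_3+\tfrac{93}8a_2+\tfrac{101}{40}a_1\right),
\label{eq:rho}\\
\sigma&=-\sum_j\gamma_ja_j^2w_j
+Ja_t\left(-24a_t-12a_\lambda+36a_3+\tfrac{225}{16}a_2
+\tfrac{393}{80}a_1\right)+12(a_\lambda-a_t)\ell .
\label{eq:sigma}
\end{align}
Both sources are $O(\eps^2)$, so they may be evaluated with (\ref{eq:w}),
(\ref{eq:ell}), and one-loop couplings. The variation of the pure gauge part
of $C_3$ is $O(\eps^3)$ and has dropped out.

Let $\mathcal J(s)=\exp(\frac92\int_0^sa_t\,ds')$, evaluated on the full
trajectory. The second equation in (\ref{eq:lin}) has the solution
$u=\mathcal J\,(1+\int_0^s\sigma/\mathcal J\,ds')$. It also lets us replace
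$2a_tu$ by $\frac49(du/ds-\sigma)$ in the first equation. Therefore
\begin{equation}
Y=\tfrac49\left[\mathcal J(S)-1\right]
+\int_0^S\!ds\left[\rho+\tfrac49\Big(\frac{\JU}J-1\Big)\sigma\right]+O(\eps^2).
\label{eq:Y1}
\end{equation}

It remains to relate $\mathcal J(S)$ to \JU. Take as reference the one-loop
trajectory that passes through the actual couplings at $s=0$. Let $p_i$ and
$\varphi$ be the departures of $1/a_i$ and $\ln a_t$ from it. From
(\ref{eq:rgg}) and (\ref{eq:rgt}), to the order needed,
\begin{equation}
p_i=\int_0^s\!ds'\Big(\sum_jb_{ij}a_j+c_ia_t\Big),\qquad
\frac{d\varphi}{ds}=\tfrac92a_t\varphi+\tau,\qquad
\tau=B+\sum_j\gamma_ja_j^2p_j .
\label{eq:tau}
\end{equation}
Thus $\varphi=J\int_0^s\tau/J\,ds'$, and
\begin{equation}
\ln\frac{\mathcal J(S)}{\JU}=\tfrac92\int_0^Sa_t\varphi\,ds
=\varphi(S)-\int_0^S\tau\,ds=\int_0^S\!ds\Big(\frac{\JU}J-1\Big)\tau ,
\end{equation}
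up to $O(\eps^2)$. Inserting this in (\ref{eq:Y1}), we find
\begin{equation}
\boxed{\;Y=\tfrac49(\JU-1)+\int_0^S\!ds\left[\rho
+\tfrac49\Big(\frac{\JU}J-1\Big)(\sigma+\JU\tau)\right]+O(\eps^2)\;}
\label{eq:Y}
\end{equation}
in which everything is evaluated on the one-loop trajectory.

\subsection{Across the Top Threshold}

Martin's two-loop matching relation, Eqs.~(2.2), (2.15), and (2.16) of
Ref.~\cite{martin}, uses the minimum $\hat v$ of the Landau-gauge effective
potential. Define
\begin{equation}
\hat L=\ln\frac{y_t^2\hat v^2}{2Q^2},\quad
\eta=\frac{4\lambda}{y_t^2},\quad
\zeta=\frac{g_2^2+\frac35g_1^2}{2y_t^2},\quad
\omega=\frac{g_2^2}{2y_t^2},\quad
k=80\frac\omega\zeta-64\frac{\omega^2}{\zeta^2},
\end{equation}
with all couplings at $Q$. Inverted, his relation is
\begin{align}
\frac1{a_{\mathrm s}}={}&\frac1{a_3}-\tfrac23\hat L
-a_3\left(\tfrac{22}9+\tfrac{22}3\hat L\right)
-a_t\left[\Theta_H(\eta)+\Theta_Z(\zeta)-\hat L\right]\nonumber\\
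&-a_2\left[\tfrac89\Big(\frac\omega\zeta-1\Big)\hat L
-\frac{\ln\omega}{1-\omega}+\hbox{terms free of }y_t\right]+O(\eps^2),
\label{eq:match}
\end{align}
where, in terms of the Clausen function $\mathrm{Cl}_2$,
\begin{align}
\Theta_H&=\frac{2(\eta-1)}{\eta(4-\eta)}G(\eta)-\frac{2(1+\ln\eta)}{3\eta}
+\frac{\ln\eta}6,\\
\Theta_Z&=\frac{2\left[k-7+(8-k/2)\zeta\right]}{3(4-\zeta)^2}G(\zeta)
+\frac{k+2+(k-7)\ln\zeta}{18},\\
G(z)&=2\sqrt{\frac z{4-z}}\;\mathrm{Cl}_2\Big(2\arcsin\frac{\sqrt z}2\Big)
-\Big(\frac43+\frac z6\Big)\ln z-\frac43+\frac z3 .
\end{align}

We hold \GF\ fixed, so $\hat v$ varies with $m_t$. At one loop, $y_t$ enters
muon decay only through the $t\bar b$ contribution to the $W$ self-energy at
zero momentum. With $L=\ln(m_t^2/Q^2)$, this gives
\begin{equation}
\frac{v^2}{\hat v^2}=1+6a_t\int_0^1\!dz\,z\ln\frac{Q^2}{zm_t^2}+\cdots
=1+3a_t\left(\tfrac12-L\right)+\cdots,
\end{equation}
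where the omitted one-loop terms do not involve $y_t$. It follows that
$\delta\hat L=1+3a_t(\frac12+L)$. The ratios $\eta,\zeta,\omega$ scale as
$1/m_t^2$, while $k$ is constant. Differentiating (\ref{eq:match}), we obtain
\begin{align}
T={}&\tfrac23+\tfrac{22}3a_3
+a_t\left[L+(1-\eta\partial_\eta)\Theta_H
+(1-\zeta\partial_\zeta)\Theta_Z\right]\nonumber\\
&+a_2\left[\tfrac89\Big(\frac\omega\zeta-1\Big)+\frac1{1-\omega}
+\frac{\omega\ln\omega}{(1-\omega)^2}\right]+O(\eps^2).
\label{eq:T}
\end{align}
Equations (\ref{eq:kappa}), (\ref{eq:Y}), and (\ref{eq:T}) give the complete
next-to-leading result for $\kappa$.

There are two analytic checks. First, if we discard $Y$ and the electroweak
terms in $T$, we get $\kappa=\frac2{23}+\frac{274}{529}a_3$. This agrees with
the pure-QCD mass-scaling function, Eqs.~(3.23) and (3.25) of
Ref.~\cite{alpha}, for one heavy and five light flavors. Second, the response
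to a given change of the theory cannot depend on where we match. Matching at
$s\neq0$ replaces $T+Y$ by $Tu+w_3$. The derivative of this combination at
$s=0$ is, at $O(\eps)$,
\begin{equation}
\tfrac23\cdot\tfrac92a_t-a_t-2a_t=0 .
\end{equation}
The three terms come from $u$, from the explicit $L$ in (\ref{eq:T}), and from
$w_3$. The cancellation fails if the running contribution is left out.

\section{How Large Is the Effect?}
\label{sec:numbers}

I take $\MU=10^{16}\gev$ and the couplings of Ref.~\cite{buttazzo} at
$Q=173.34\gev$, the top pole mass $M_t$ used there:
\begin{equation}
g_3=1.1666,\quad g_2=0.64779,\quad\sqrt{3/5}\,g_1=0.35830,\quad
y_t=0.93690,\quad\lambda=0.12604 .
\end{equation}
Then $S=63.37$ and $m_t=163.1\gev$. The integrands are smooth functions of
$x=\ln r_3$, for which $ds=dx/7a_3$. Five equally spaced points suffice, and
the quadratures can be done by hand. Table~\ref{tab:nodes} gives the values
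needed to repeat them.

\begin{table}[tb]
\centering
\begin{tabular}{lrrrrr}
\hline
$x$ & 0 & 0.3934 & 0.7867 & 1.1801 & 1.5734\\
\hline
$10^3a_3$ & 8.618 & 5.816 & 3.924 & 2.648 & 1.787\\
$a_2/a_3$ & 0.308 & 0.428 & 0.580 & 0.763 & 0.970\\
$a_1/a_3$ & 0.157 & 0.244 & 0.388 & 0.646 & 1.170\\
$r_3E$ & 1 & 0.8942 & 0.7818 & 0.6629 & 0.5388\\
$J$ & 1 & 1.183 & 1.411 & 1.693 & 2.029\\
$a_t/a_3$ & 0.645 & 0.682 & 0.711 & 0.724 & 0.705\\
$a_\lambda/a_3$ & 0.093 & 0.071 & 0.027 & $-0.043$ & $-0.119$\\
$\ell/a_3$ & 0 & $-0.19$ & $-0.59$ & $-1.25$ & $-2.02$\\
$p_1$ & 0 & $-0.53$ & $-1.10$ & $-1.74$ & $-2.50$\\
$p_2$ & 0 & $-0.75$ & $-1.54$ & $-2.40$ & $-3.34$\\
$p_3$ & 0 & 1.43 & 2.82 & 4.17 & 5.43\\
\hline
$\rho/a_3^2$ & 27.6 & 29.8 & 33.3 & 38.8 & 47.3\\
$\sigma/a_3^2$ & 12.1 & 19.2 & 31.3 & 50.6 & 77.1\\
$\tau/a_3^2$ & $-84.7$ & $-70.4$ & $-56.3$ & $-43.3$ & $-33.3$\\
\hline
\end{tabular}
\caption{The one-loop trajectory from $Q$ to $10^{16}\gev$ and the sources in
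(\ref{eq:Y}). Partial integrals and the solutions of (\ref{eq:rgl}) and
(\ref{eq:ell}) use polynomial interpolation on the same five points.}
\label{tab:nodes}
\end{table}

Simpson's rule gives
\begin{equation}
F(S)=20.28,\qquad m_*=229\gev,\qquad\JU=2.029 .
\end{equation}
The leading term of (\ref{eq:Y}) and the contributions of $\rho$, $\sigma$,
and $\tau$ are, in that order,
\begin{equation}
Y=0.4575+0.0316+0.0053-0.0373=0.457 .
\end{equation}
Using three points instead of five changes the sum by about $0.001$.

At threshold, $L=-0.122$, $\eta=0.574$, $\zeta=0.312$, and $\omega=0.239$.
These give $\Theta_H=-0.805$, $\eta\partial_\eta\Theta_H=0.220$,
$\Theta_Z=1.034$, and $\zeta\partial_\zeta\Theta_Z=0.352$. The four terms of
(\ref{eq:T}) are
\begin{equation}
T=0.6667+0.0632-0.0026+0.0014=0.729 .
\end{equation}
The denominator of (\ref{eq:kappa}) is $8.00$. The results compare as follows,
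with the last column using the value of $K$ in (\ref{eq:low}).
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\kappa$ & $\frac{23}{27}\kappa$\\
\hline
One-loop threshold~\cite{quigg} & 0.087 & 0.074\\
Pure QCD at next order, from Ref.~\cite{alpha} & 0.091 & 0.078\\
Complete leading order, Eq.~(\ref{eq:lo}) & 0.147 & 0.125\\
Complete next-to-leading order, Eq.~(\ref{eq:kappa}) & 0.148 & 0.126\\
\hline
\end{tabular}
\end{center}
Whatever the true value of $K$, we conclude that
\begin{equation}
\boxed{\;\frac{d\ln M_N}{d\ln m_t}\approx1.62
\left(\frac{d\ln M_N}{d\ln m_t}\right)_{\hbox{\footnotesize QCD decoupling}}\;}
\label{eq:ratio}
\end{equation}
This is a statement about the slope. The new factor in the mass itself is
$\JU^{2/81}=1.018$.

Each next-to-leading term is less than a tenth of the term it corrects. That
suggests a remaining error in $\kappa$ of one or two percent, which is an
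estimate and not a bound. Lowering the input $M_t$ by $1\gev$ lowers $\kappa$
by $0.0015$. The dependence on \MU\ is mild: the leading-order slope $0.125$
becomes $0.108$ for $\MU=2\times10^{10}\gev$ and $0.133$ for
$\MU=\MPl=1.22\times10^{19}\gev$. I have fixed the standard-model couplings at
\MU. A specific unified theory would add its own two-loop threshold term to
$Y$, of order $a_t(S)\JU\approx0.003$ times a model-dependent coefficient.

Published three-loop running tests the main ingredients. Buttazzo
\etal~\cite{buttazzo} find $y_t(\MPl)\approx0.382$, increasing by $0.0051$ per
GeV of $M_t$. Extending Table~\ref{tab:nodes} by one short step to \MPl\ gives
$y_t(\MPl)=0.405$ at one loop and $\varphi=-0.113$. The corrected value is
$0.383$, which checks $\tau$. Their Eq.~(57) gives
$d\ln y_t(M_t)/d\ln M_t=1.029$, or $d\ln m_t/d\ln M_t=1.086$ once the change of
renormalization scale is removed. Their Planck-scale slope therefore means
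that $d\ln y_t(\MPl)/d\ln m_t=2.13\pm0.02$, the error being that of rounding.
The leading-order prediction (\ref{eq:ids}) is $J=2.18$.

\section{What If Other Things Are Held Fixed?}
\label{sec:other}

The results of this section are at leading order.

\subsection{Changing the Weak Scale}

The ratio $m_t/m_*$ depends on $y_t$ but not on $v$. If we rescale $v$ at fixed
Yukawa couplings, the new factor in (\ref{eq:law}) is constant, and each heavy
quark contributes $2/27$. The low-energy theorem for the Higgs--nucleon
coupling~\cite{svz}, on which dark-matter searches rely, is thus unaffected.
The two ways of making the top quark heavier, through $v$ and through $y_t$,
have different consequences for the nucleon.

\subsection{Can a Heavier Top Quark Make the Nucleon Lighter?}

In a unified theory it is natural to fix the other Yukawa couplings at \MU,
along with the gauge couplings. Keep \GF\ fixed as before. Neglecting quark
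mixing, the top contribution to $d\ln y_q^2/ds$ is $3a_t$ for $q=u,d,s,c$ and
$\frac32a_t$ for $q=b$~\cite{twoloop}. By (\ref{eq:ids}), the low-energy masses
scale as
\begin{equation}
m_{u,d,s,c}\propto\JU^{-1/3},\qquad m_b\propto\JU^{-1/6}.
\end{equation}
The right-hand side of (\ref{eq:law}) then gives
\begin{equation}
\Lambda_3\propto m_t^{2/27}\left(1-\frac{m_t^2}{m_*^2}\right)^{\!1/81},
\end{equation}
which has a maximum at $m_t=\sqrt3\,m_*/2\approx198\gev$.

The light-quark masses now matter as well. Let
$f=\sum_{q=u,d,s}\partial\ln M_N/\partial\ln m_q$. Dimensional analysis
requires $\partial\ln M_N/\partial\ln\Lambda_3=1-f$, so that
\begin{equation}
\frac{d\ln M_N}{d\ln m_t}=\frac2{81}(1-f)(4-\JU)-\frac23f(\JU-1).
\end{equation}
For $\JU=2.03$ this is negative when $f>0.066$. Lattice averages of the sigma
terms~\cite{flag} correspond to $f\approx0.09$ to $0.11$, for a slope of about
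$-0.02$ to $-0.03$. With these boundary conditions, the leading-order slope
has the opposite sign to (\ref{eq:old}). It results from a partial
cancellation, and I have not calculated its next-order correction.

\subsection{Superpartners}

The derivation of \S\ref{sec:lo} applies to any theory with one dominant
Yukawa coupling. If $\frac92$ in (\ref{eq:rgt}) is replaced by $A$, then
$\frac49$ in (\ref{eq:a3}) becomes $c_3/A$. At fixed lighter-quark masses,
\begin{equation}
M_N\propto m_t^{2/27}\left(1-\frac{m_t^2}{m_*^2}\right)^{\!-c_3/(18A)},
\end{equation}
where $m_*$ is the quasi-fixed-point mass of that theory. Take the minimal
supersymmetric model with fixed, moderate $\tan\beta$ and fixed superpartner
masses near the weak scale. There $A=6$ and $c_3=4$, so the second exponent is
$-1/27$. Since $y_t(\MU)\propto m_t\JU^{1/2}$, the law becomes
$M_N\propto y_t(\MU)^{2/27}$, in keeping with the known simplicity of
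supersymmetric running in terms of high-scale parameters~\cite{susy}. In the
standard model, by contrast, (\ref{eq:law}) reads
\begin{equation}
M_N\propto y_t(Q)^{2/81}\,y_t(\MU)^{4/81}.
\end{equation}
One third of the exponent $2/27$ belongs to the Yukawa coupling at the weak
scale, and two thirds to the coupling at the unification scale.

\end{document}
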